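\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\E}{\mathcal{E}}

\title[Fractional Schr\"odinger means for almost every order]
{Pointwise convergence of fractional Schr\"odinger means for almost every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Mathematics Subject Classification. Primary 42B25; Secondary 28A78, 35Q41}

\keywords{Fractional Schr\"odinger equation, pointwise convergence, Hausdorff dimension}

\begin{document}

\begin{abstract}
We fix a function $f$ on $\Rn$ and study the set of orders $a$ for which $e^{it(-\Delta)^{a/2}}f$ fails to converge to $f$ almost everywhere. In every dimension, this set is null for all $f\in H^s$ if and only if $s\ge 1/4$, the exponent found by Carleson on the line. When $f\in H^{1/4}$ its Hausdorff dimension is at most $1/2$, which is sharp for $n\ge2$. For powers of general nonnegative self-adjoint operators we find the largest possible dimension for every $s$. As a consequence, the regularity in Cowling's theorem can be halved for almost every order. The critical exponent for an individual order is not determined here.
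\end{abstract}

\maketitle

\section{Introduction}

For $a>0$, the fractional Schr\"odinger equation $i\partial_tu+(-\Delta)^{a/2}u=0$, with datum $f$ in the Sobolev space $H^s(\Rn)$, is solved by
$$
U_a(t)f=e^{itD^a}f,\qquad D=\sqrt{-\Delta}.
$$
Carleson's problem \cite{Carl} asks how large $s$ must be to ensure that
\begin{equation}\label{conv}
\lim_{t\to0}U_a(t)f(x)=f(x),\qquad \text{a.e.}\quad x\in\Rn.
\end{equation}
On the line the answer is $s\ge1/4$ when $a>1$; see \cite{Carl,DK,Sj}. When $a<1$ it is $s\ge a/4$; see Walther \cite{Wa1} and, for the endpoint, Chen, Fan and Liu \cite{CFL}.

In higher dimensions $s>1/2$ suffices when $a>1$, by the work of Sj\"olin \cite{Sj} and Vega \cite{V}, and for a long time $1/4$ was expected to be the true exponent. Bourgain \cite{B1,B2} disproved this for $a=2$, eventually showing that $s\ge\frac{n}{2(n+1)}$ is necessary. Convergence above this exponent is due to Du, Guth and Li \cite{DGL} and Du and Zhang \cite{DZ}, the endpoint was recently obtained in \cite{O}, and Cho and Ko \cite{CK} extended the sufficiency of $s>\frac{n}{2(n+1)}$ to $a>1$. For the wave equation, $a=1$, the condition is $s>1/2$; see \cite{Cow,Wa2}. For recent work in the plane, see \cite{P}. When $n\ge3$ and $a\neq1,2$, the critical exponent does not appear to be known.

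Here we ask how many orders a single datum can spoil. We define
$$
\E(f):=\big\{\,a>0\ :\ \eqref{conv}\ \text{fails}\,\big\},\qquad
\mathfrak{d}_n(s):=\sup_{f\in H^s(\Rn)}\dim_H\E(f),
$$
where $\dim_H$ is the Hausdorff dimension. So that the definition does not depend on the representatives of $U_a(t)f$, we let $t$ tend to zero through the positive rationals. Our positive results give more: outside a set of orders of the stated dimension, there are representatives which are continuous in $t\in[0,1]$ for almost every $x$.

The results above give no information on $\E(f)\cap(1,\infty)$ for a general $f\in H^s$ with $1/4\le s<\frac{n}{2(n+1)}$, and the upper limit of this range tends to $1/2$ with the dimension. We prove that, apart from a small set of orders, the one-dimensional exponent is correct in all dimensions.

\begin{theorem}\label{main}
Let $n\ge2$ and $s>0$. Then $\E(f)$ has Lebesgue measure zero for every $f\in H^s(\Rn)$ if and only if $s\ge1/4$. Moreover,
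$$
\max\{2-6s,0\}\le\mathfrak{d}_n(s)\le1-2s,\qquad \tfrac14\le s\le\tfrac12.
$$
In particular, $\mathfrak{d}_n(s)=1$ for $s<1/4$, whereas $\mathfrak{d}_n(1/4)=1/2$.
\end{theorem}

The set $\E(f)$ depends on $f$, so this does not solve the problem for any order fixed in advance, and that problem remains open. We are not aware of earlier work on the size of $\E(f)$. The bound $1-2s$ and the jump at $s=1/4$ also occur for the sets of \emph{points} at which the one-dimensional Schr\"odinger flow diverges, studied by Barcel\'o, Bennett, Carbery and Rogers \cite{BBCR}. Indeed, in our proof the order will take the place of their space variable.

The question makes sense for any nonnegative self-adjoint operator $D$ on $L^2(X)$, where $X$ is a $\sigma$-finite measure space. We then write $H^s_D$ for the domain of $D^s$, with norm $\|(1+D)^sf\|_2$, and define $U_a(t)$ and $\E(f)$ as before. Cowling \cite{Cow} proved that \eqref{conv} holds for $f\in H^s_D$ whenever $s>a/2$, and the wave equation shows that this cannot be improved in general. Let $\mathfrak{d}(s,b)$ be the supremum of $\dim_H(\E(f)\cap(0,b])$ over all $X$, $D$ and $f\in H^s_D$. In this setting we have a complete answer.

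\begin{theorem}\label{abstract}
Let $s,b>0$. Then
$$
\mathfrak{d}(s,b)=\left\{
\begin{array}{ll}
1,& s<\frac b4,\\[4pt]
1-\frac{2s}{b},& \frac b4\le s\le\frac b2,\\[4pt]
0,& s>\frac b2.
\end{array}\right.
$$
\end{theorem}

Thus, for each $f\in H^s_D$, convergence holds for almost every $a<4s$, compared with Cowling's range $a<2s$. This applies, for example, to the Laplace--Beltrami operator on any complete Riemannian manifold.

Returning to $\Rn$, we begin with the following examples, which also locate the exceptional orders.

\begin{theorem}\label{examples}
Let $s>0$ and let $I=[a_0,a_1]$, where $0<a_0<a_1$.
\begin{enumerate}
\item[(i)] If $4s<\min\{a_0,1\}$, then there is an $f\in H^s(\Rn)$ for which $\E(f)\cap I$ contains a set of positive Lebesgue measure.
\item[(ii)] If $n\ge2$, $a_1<1$ and $0<\alpha<\min\{1,2-\frac{6s}{a_0}\}$, then there is an $f\in H^s(\Rn)$ with $\dim_H(\E(f)\cap I)\ge\alpha$.
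\item[(iii)] If $a_0>1$ and $0<\alpha<\min\{1,2-6s-\frac6n\}$, then there is an $f\in H^s(\Rn)$ with $\dim_H(\E(f)\cap I)\ge\alpha$.
\end{enumerate}
\end{theorem}

By (iii), the value $1/2$ at $s=1/4$ is approached in every interval of orders greater than one as $n\to\infty$. The fractal measures that we use will live on the set of orders.

\begin{definition}
Let $0<\alpha\le1$. A positive Borel measure $\mu$ on a compact interval $I$ is $\alpha$-dimensional if $\mu(J)\le|J|^\alpha$ for every interval $J$.
\end{definition}

By Frostman's lemma \cite[Theorem 8.8]{M}, a Borel set of dimension greater than $\alpha$ supports a nonzero measure of this kind. Conversely, a Borel set to which such a measure gives positive mass has dimension at least $\alpha$.

The main observation is that, for fixed $x$, the function $(a,t)\mapsto U_a(t)f(x)$ involves only one frequency variable, the spectral parameter, but two free parameters. The linearisation argument of Kolmogorov, Seliverstov and Plessner, used by Carleson on the line, can therefore be carried out in $a$ rather than in $x$.

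We prove Theorem~\ref{examples} in the next section. Section~\ref{average} contains the estimates that are averaged over the order, and Theorems~\ref{abstract} and~\ref{main} are deduced in Sections~\ref{secabs} and~\ref{secmain}.

\section{Proof of Theorem~\ref{examples}}

The first lemma combines data that are bad for short intervals of orders. It will be needed again in Section~\ref{secabs}, so we state it for a general operator $D$.\footnote{We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on the dimension, the exponents, the interval $I$ and any fixed ball or cut-off function, but not on the scales. We write $A\simeq B$ if $A\lesssim B\lesssim A$.}

\begin{lemma}\label{sum}
Let $\gamma>0$ and let $B\subset X$ have finite positive measure. Suppose that, for all small $\delta>0$ and all $b\in I$, there is a function $g_{\delta,b}$, with $U_a(t)g_{\delta,b}(x)$ measurable in $x$ and continuous in $(a,t)$, such that
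\begin{enumerate}
\item[(a)] $\|g_{\delta,b}\|^2_{H^s_D}\lesssim\delta^\gamma$;
\item[(b)] for all $x\in B$ and $a\in I$ with $|a-b|\le\delta$, there is a $t\in(0,t_\delta)$ with $|U_a(t)g_{\delta,b}(x)|\ge1/2$, where $t_\delta\to0$ as $\delta\to0$.
\end{enumerate}
If $\gamma>1$, then $\E(f)\cap I$ contains a set of positive Lebesgue measure for some $f\in H^s_D$. If $0<\alpha<\gamma\le1$, then $\dim_H(\E(f)\cap I)\ge\alpha$ for some $f\in H^s_D$.
\end{lemma}

\begin{proof}
We first choose an exponent $\alpha_1<\gamma$, a nonzero measure $\nu$ on $I$, and scales $\delta_j\to0$, so that every point in the support of $\nu$ is within $\delta_j$ of
$$
\Lambda_j:=\delta_j^{\alpha_1}\Z\cap I
$$
for every $j$. If $\gamma>1$, we take $\alpha_1=1$ and let $\nu$ be the Lebesgue measure. Otherwise, we take $\alpha<\alpha_1<\gamma$ and $\delta_j=n_j^{-1/\alpha_1}$, where the integers $n_j$ increase rapidly and each divides the next. The set of numbers that are within $\delta_j/2$ of $n_j^{-1}\Z$ for every $j$ is closed, has period $1/n_1$, and has dimension $\alpha_1$; see \cite[Example 4.7]{F}. If $n_1$ is large, its intersection with the middle half of $I$ has the same dimension, and so supports a nonzero $\alpha$-dimensional measure $\nu$. In both cases we can arrange that
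$$
t_{\delta_j}\le 1/j\qquad\text{and}\qquad\sum_j j\,\delta_j^{(\gamma-\alpha_1)/2}<\infty.
$$

Let $\varepsilon_{j,b}$ be independent random signs and set
$$
F_j=j\sum_{b\in\Lambda_j}\varepsilon_{j,b}\,g_{\delta_j,b},\qquad f=\sum_jF_j.
$$
By (a), the expectation of $\|F_j\|_{H^s_D}$ is $O(j\,\delta_j^{(\gamma-\alpha_1)/2})$, so the series converges absolutely in $H^s_D$ almost surely. For such signs, and any $a$ and $t$, the series
$$
u(x,a,t)=\sum_jU_a(t)F_j(x)
$$
converges absolutely for almost every $x$ and represents $U_a(t)f$. By Fubini's theorem, for $dx\,d\nu$-almost every $(x,a)\in B\times I$, it converges almost surely for all rational $t$.

Fix such a pair, with $a$ in the support of $\nu$, and fix $j$. By (b) and continuity, there are $b\in\Lambda_j$ and a rational $t\in(0,1/j)$ with $|U_a(t)g_{\delta_j,b}(x)|>1/3$. Reversing the single sign $\varepsilon_{j,b}$ changes $u(x,a,t)$ by more than $2j/3$, so that $|u(x,a,t)|>j/3$ with probability at least $1/2$. Thus, in the product of $B\times I$ with the probability space, the set on which
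$$
\sup_{t\in\mathbb{Q}\cap(0,1/j)}|u(x,a,t)|>j/3
$$
has at least half of the total measure. The same is then true of the set on which this holds for infinitely many $j$. By Fubini's theorem again, we can fix the signs so that $f\in H^s_D$ and, for a Borel set of orders of positive $\nu$-measure, $u(x,a,t)$ is unbounded as $t\to0$ on a set of positive measure. These orders belong to $\E(f)$.
\end{proof}

For the rest of this section $D=\sqrt{-\Delta}$ and $B=B(0,1)$. Let $\widehat\varphi$ be smooth, nonnegative and supported in $B(0,c)$, with $c<1/2$ and $\varphi(0)=1$. Given a finite $1$-separated set $\Xi$ of frequencies of size $|\xi|\simeq N$, we define
$$
g_\Xi(x)=\frac{\varphi(x)}{\#\Xi}\sum_{\xi\in\Xi}e^{ix\cdot\xi}.
$$
The summands have disjoint Fourier supports, so that
\begin{equation}\label{norm}
\|g_\Xi\|_{H^s}^2\lesssim N^{2s}/\#\Xi.
\end{equation}
We write $\tau=tN^a$ throughout. If $x\in B$ and $0<\tau\lesssim N$, then $x\cdot\xi+t|\xi|^a$ varies by $O(c)$ on each of these supports. Taking $c$ small enough, we obtain $|U_a(t)g_\Xi(x)|\ge\cos1>1/2$ provided that
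\begin{equation}\label{phase}
x\cdot\xi+\tau|\xi/N|^a\in\vartheta+2\pi\Z+[-\tfrac12,\tfrac12]\qquad\forall\ \xi\in\Xi,
\end{equation}
for some $\vartheta\in\R$. To check this we will use the expansion
\begin{equation}\label{taylor}
(q+2mw+\kappa w^2)^{\frac a2}=q^{\frac a2}+vw+\tfrac a2q^{\frac a2-2}\big(\kappa q+(a-2)m^2\big)w^2+O(|w|^3)
\end{equation}
for small $w$, where $v=amq^{a/2-1}$. In our applications $q,m\simeq1$ and $|\kappa|\lesssim1$, so that $v\simeq1$. Below, $c_1$ denotes a sufficiently small constant.

\begin{proof}[Proof of (i)]
This is a periodic form of the example of Dahlberg and Kenig \cite{DK}. Take $4s<\sigma<\min\{a_0,1\}$, write $R=N^\sigma$, and let
$$
\Xi=\big\{\,N(1+\ell/R)e_1\ :\ \ell\in\Z,\ \ 1\le\ell\le c_1R^{1/2}\,\big\}.
$$
Given $x\in B$ and $a\in I$, choose $\tau\in(0,2\pi R/a]$ so that $Nx_1+a\tau\in2\pi R\,\Z$. The phase in \eqref{phase} is
$$
Nx_1+\tau+\frac{\ell}{R}(Nx_1+a\tau)+O(c_1^2),
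$$
so \eqref{phase} holds, and $t\lesssim N^{\sigma-a_0}\to0$. By \eqref{norm} we have $\|g_\Xi\|^2_{H^s}\lesssim N^{2s-\sigma/2}$. Taking $N$ to be a large enough power of $1/\delta$, and $g_{\delta,b}=g_\Xi$ for every $b$, we can apply Lemma~\ref{sum} with $\gamma=2$.
\end{proof}

\begin{proof}[Proof of (ii)]
When $a<1$ the graph of $|\xi|^a$ has directions of vanishing normal curvature. We place the frequencies along one of them, as Rogers, Vargas and Vega did for the nonelliptic equation \cite{RVV}; for a single order in the plane, compare with \cite{P}. Take $0<\sigma<a_0$, $R=N^\sigma$ and $\delta=R^{-1/3}$. For $b\in I$, let
$$
\Xi=\big\{\,N\big((1+\ell/R)e_1+\sqrt{1-b}\,e_2\big)\ :\ \ell\in\Z,\ \ 1\le\ell\le c_1R^{2/3}\,\big\}.
$$
Writing $w=\ell/R$, we have $|\xi/N|^2=2-b+2w+w^2$. Thus \eqref{taylor} applies with $q=2-b$ and $m=\kappa=1$, in which case $\kappa q+(a-2)m^2=a-b$. For $|a-b|\le\delta$ this gives
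$$
|\xi/N|^a=q^{a/2}+vw+O(c_1^2/R).
$$
Choosing $\tau\in(0,2\pi R/v]$ so that $Nx_1+v\tau\in2\pi R\,\Z$, we obtain \eqref{phase}, with $t\lesssim N^{\sigma-a_0}\to0$. As
$$
\|g_\Xi\|_{H^s}^2\lesssim N^{2s}R^{-2/3}=\delta^{2-6s/\sigma},
$$
the result follows from Lemma~\ref{sum} when $\sigma$ is close enough to $a_0$.
\end{proof}

\begin{proof}[Proof of (iii)]
Now the graph is convex and we use lattice points on a sphere, which interfere constructively near the dual lattice. This was employed by Bourgain \cite{B1} for $a=2$ and by Luc\`a and Rogers \cite{LR1} for spherical averages of Fourier transforms. As in \cite{B1,LR2}, the dual lattice is translated in a direction that sweeps out the whole ball. For $a\neq2$ we will also have to stretch the sphere in that direction.

Let $L=N^{1/n}$ and $Q=\lceil20\pi\sqrt n\,L\rceil$, and let $\theta$ be the unit vector in the direction of $(1,Q,\dots,Q^{n-1})$. We claim that for every $z\in\Rn$ there is a $\lambda$ with
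\begin{equation}\label{dense}
0<\lambda\lesssim N\qquad\text{and}\qquad\dist(z+\lambda\theta,2\pi L\Z^n)\le\tfrac1{10}.
\end{equation}
Indeed, by prescribing its first $n$ digits in base $Q$, we can find $\lambda_0\in(0,1)$ such that $Q^{k-1}\lambda_0$ is within $1/Q$ of $-z_k/(2\pi L)$ modulo one, for $k=1,\dots,n$. It then suffices to take $\lambda=2\pi L\lambda_0|(1,Q,\dots,Q^{n-1})|\lesssim L^n$.

Next, set $\delta=N^{-1/3}$ and $\rho=c_1\delta$. We cover $B(0,1/2)$ by $O(1/\rho)$ slabs of width $\rho$ orthogonal to $\theta$. One of these contains $\gtrsim\rho L^n$ points of $L^{-1}\Z^n\cap B(0,1/2)$. Taking differences, there are $\gtrsim\rho L^n$ points $\eta\in L^{-1}\Z^n$ with $|\eta|\le1$ and $|\theta\cdot\eta|\le\rho$. As $|\eta|^2$ takes at most $L^2+1$ values, Behrend's pigeonhole argument \cite{Be} provides an $r\in[0,1]$ for which
$$
\Gamma=\big\{\,\eta\in L^{-1}\Z^n\ :\ |\eta|=r,\ \ |\theta\cdot\eta|\le\rho\,\big\}
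$$
satisfies $\#\Gamma\gtrsim\rho L^{n-2}\simeq N^{2/3-2/n}$.

For $b\in I$, put $q=1+r^2$ and $m=\sqrt{q/(q+b-2)}$. As $q+b-2\ge a_0-1>0$, we have $m\simeq1$. Writing $w=\theta\cdot\eta$, we define
$$
\Xi=\big\{\,N\big(\eta+(1+(m-1)w)\theta\big)\ :\ \eta\in\Gamma\,\big\}.
$$
These points are $1$-separated when $N$ is large, and
$$
|\xi/N|^2=r^2-w^2+(1+mw)^2=q+2mw+(m^2-1)w^2.
$$
Thus \eqref{taylor} applies with $\kappa=m^2-1$, and by the choice of $m$ we have
$$
\kappa q+(a-2)m^2=m^2(a-b).
$$
For $|a-b|\le\delta$ and $0<\tau\lesssim N$, the phase in \eqref{phase} is therefore
$$
Nx\cdot\theta+\tau q^{a/2}+\eta\cdot(z+v\tau\theta)+O(c_1^2),\qquad z=N\big(x+(m-1)(x\cdot\theta)\theta\big).
$$
We take $\tau=\lambda/v$, with $\lambda$ as in \eqref{dense}. Since $\eta\in L^{-1}\Z^n$ and $|\eta|\le1$, the third term is within $1/10$ of $2\pi\Z$. Hence \eqref{phase} holds, with $t\lesssim N^{1-a_0}\to0$. Finally, by \eqref{norm},
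$$
\|g_\Xi\|^2_{H^s}\lesssim N^{2s-2/3+2/n}=\delta^{2-6s-6/n},
$$
and Lemma~\ref{sum} completes the proof.
\end{proof}

\section{Averaging over the order}\label{average}

In this section $D$ is any nonnegative self-adjoint operator and $I\subset(0,\infty)$ is a compact interval. We fix $\alpha\in(0,1]$, with $\alpha\neq1/2$, and an $\alpha$-dimensional measure $\mu$ on $I$, and we write
$$
\beta=\min\{\alpha,\tfrac12\}.
$$
Let $\chi\in C_c^\infty((1/4,4))$ be real and equal to one on $[1/2,2]$, and define
$$
K_{a,\tau}(\lambda)=\frac1{2\pi}\int e^{i(\tau\rho^a-\lambda\rho)}\chi(\rho)\,d\rho.
$$
These kernels are almost orthogonal for different orders, however the times are chosen.

\begin{lemma}\label{gram}
Let $T\ge1$. Then, for all $a,a'\in I$ and $\tau,\tau'\in[T,2T]$,
$$
\Big|\int K_{a,\tau}(\lambda)\overline{K_{a',\tau'}(\lambda)}\,d\lambda\Big|\lesssim\big(1+T|a-a'|\big)^{-1/2}.
$$
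\end{lemma}

\begin{proof}
By Plancherel's identity and the change of variables $\rho=e^y$, the integral is equal to
$$
\frac1{2\pi}\int e^{i\Phi(y)}\chi(e^y)^2e^y\,dy,\qquad\Phi(y)=\tau e^{ay}-\tau'e^{a'y}.
$$
This is bounded, so we can suppose that $\Lambda:=T|a-a'|\ge1$. The identity
$$
\Phi''(y)-a'\Phi'(y)=a(a-a')\tau e^{ay}
$$
shows that $\max\{|\Phi'|,|\Phi''|\}\ge c\Lambda$ on $[-\log4,\log4]$, for some $c>0$ depending only on $I$. Each of $\Phi''$ and $\Phi'''$ vanishes at most once, so this range splits into at most three intervals on which $\Phi''$ is monotonic and does not change sign. Each of these splits into an interval on which $|\Phi''|\ge c\Lambda$, and an interval on which $\Phi'$ is monotonic and $|\Phi'|\ge c\Lambda$. By van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}, they contribute $O(\Lambda^{-1/2})$ and $O(\Lambda^{-1})$, respectively.
\end{proof}

\begin{lemma}\label{ksp}
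Let $T\ge1$. Then, for all $h\in L^2(\R)$,
$$
\int_I\sup_{T\le\tau\le2T}\Big|\int K_{a,\tau}(\lambda)h(\lambda)\,d\lambda\Big|^2d\mu(a)\lesssim T^{-\beta}\|h\|_2^2.
$$
\end{lemma}

\begin{proof}
It suffices to bound $Sh(a)=\int K_{a,\tau(a)}h$ as an operator from $L^2(\R)$ to $L^2(d\mu)$, uniformly over Borel functions $\tau:I\to[T,2T]$. The kernel of $SS^*$ is the integral in Lemma~\ref{gram}. Decomposing dyadically in $T|a-a'|$, we see that
$$
\sup_{a\in I}\int_I\frac{d\mu(a')}{(1+T|a-a'|)^{1/2}}\lesssim\sum_{1\le2^k\lesssim T}2^{-k/2}\Big(\frac{2^k}{T}\Big)^\alpha\lesssim T^{-\beta},
$$
and the result follows from Schur's test.
\end{proof}

We now take a smooth Littlewood--Paley decomposition $f=\sum_Nf_N$, with $N=1,2,4,\dots$, where $f_1$ has spectrum in $[0,2]$ and the other $f_N$ have spectrum in $[N/2,2N]$. For $N\ge2$, let $h_N(x,\lambda)$ be a jointly measurable version of $e^{i\lambda D/N}f_N(x)$. By Fourier inversion and the spectral theorem,
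\begin{equation}\label{sub}
U_a(t)f_N(x)=\int K_{a,tN^a}(\lambda)\,h_N(x,\lambda)\,d\lambda.
\end{equation}
As $\|h_N(\cdot,\lambda)\|_2=\|f_N\|_2$, the integral $\int(1+\lambda^2)^{-1}|h_N(x,\lambda)|^2d\lambda$ is finite for almost every $x$. For these $x$ the right-hand side of \eqref{sub} is continuous in $(a,t)$, and we use this representative from now on. For dyadic $T\ge1$, we define
$$
M_{N,T}(x,a)=\sup_{T\le tN^a\le2T}|U_a(t)f_N(x)|,\qquad M_{N,0}(x,a)=\sup_{0\le tN^a\le1}|U_a(t)f_N(x)|.
$$
Norms over $B\times I$ are taken with respect to $dx\,d\mu(a)$.

\begin{proposition}\label{local}
Let $B\subset X$ be measurable and let $N\ge2$. Then
$$
\|M_{N,0}\|_{L^2(B\times I)}\lesssim\|f_N\|_2
$$
and, with $C$ depending only on $I$,
$$
\|M_{N,T}\|^2_{L^2(B\times I)}\lesssim T^{-\beta}\int_{|\lambda|\le CT}\|h_N(\cdot,\lambda)\|^2_{L^2(B)}\,d\lambda+T^{-2}\|f_N\|_2^2.
$$
\end{proposition}

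\begin{proof}
Integrating by parts twice, we have $|K_{a,\tau}(\lambda)|\lesssim(1+|\lambda|)^{-2}$ when $0\le\tau\le1$, and also when $\tau\in[T,2T]$ and $|\lambda|\ge CT$. The first estimate then follows from \eqref{sub} and Minkowski's integral inequality. In the same way, the part of \eqref{sub} with $|\lambda|\ge CT$ contributes $O(T^{-1}\|f_N\|_2)$ to the norm of $M_{N,T}$. For the remaining part we fix $x$, apply Lemma~\ref{ksp} to the restriction of $h_N(x,\cdot)$ to $[-CT,CT]$, and integrate over $x\in B$.
\end{proof}

To pass from estimates to dimension bounds, we consider the tails
$$
\mathcal{R}_{N_0}(x,a)=\sup_{0\le t\le1}\sum_{N\ge N_0}|U_a(t)f_N(x)|,\qquad N_0\ge2.
$$

\begin{lemma}\label{frostman}
Let $X$ be a countable union of measurable sets $B$. Suppose that $\|\mathcal{R}_{N_0}\|_{L^2(B\times I)}\to0$ as $N_0\to\infty$, for each of these sets and every $\alpha$-dimensional measure $\mu$ on $I$. Then $\dim_H(\E(f)\cap I)\le\alpha$.
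\end{lemma}

\begin{proof}
The functions $\mathcal{R}_{N_0}$ decrease with $N_0$, and they are jointly measurable because the supremum can be restricted to rational $t$. Let $Z$ be the Borel set of $a\in I$ for which their limit is nonzero on a subset of $X$ of positive measure. By hypothesis, $\mu(Z)=0$ for every $\alpha$-dimensional measure $\mu$, so that $\dim_HZ\le\alpha$ by Frostman's lemma.

Now let $a\in I\setminus Z$. For almost every $x$, the series $\sum_{N\ge2}U_a(t)f_N(x)$ converges uniformly in $t\in[0,1]$. So does the power series $\sum_k(it)^kD^{ak}f_1(x)/k!$ for $U_a(t)f_1(x)$, as $\|D^{ak}f_1\|_2\le2^{ak}\|f_1\|_2$. Their sum is continuous in $t$, represents $U_a(t)f$ for each $t$, and equals $f(x)$ at $t=0$. Thus $a\notin\E(f)$.
\end{proof}

\section{Proof of Theorem~\ref{abstract}}\label{secabs}

We start with the upper bound, for which we can suppose that $b/4\le s\le b/2$. Let $I=[a_0,a_1]\subset(0,b)$, and take $1-2s/b<\alpha\le1$ with $\alpha\neq1/2$. As $1-2s/b\le1/2$, we have $\beta\ge1-2s/b$, and so
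\begin{equation}\label{room}
a_1(1-\beta)/2\le a_1s/b<s.
\end{equation}
Applying Proposition~\ref{local} with $B=X$, and using that $e^{i\lambda D/N}$ is unitary, we obtain
$$
\|M_{N,T}\|^2_{L^2(X\times I)}\lesssim T^{1-\beta}\|f_N\|_2^2.
$$
When $t\le1$ we need only consider $T\le N^{a_1}$. Summing in $T$ and then in $N$ yields
$$
\|\mathcal{R}_{N_0}\|_{L^2(X\times I)}\lesssim\sum_{N\ge N_0}N^{a_1(1-\beta)/2}\|f_N\|_2,
$$
which tends to zero for $f\in H^s_D$ by \eqref{room}. Hence $\dim_H(\E(f)\cap I)\le\alpha$ by Lemma~\ref{frostman}. As $(0,b]$ is the union of $\{b\}$ and countably many such intervals, we conclude that $\mathfrak{d}(s,b)\le1-2s/b$.

For the lower bound when $s<b/4$, we take $D=(-\Delta)^{1/(2b)}$ on the line. Then $H^s_D=H^{s/b}(\R)$ and $D^a=(-\Delta)^{a/(2b)}$. Applying Theorem~\ref{examples}(i) to an interval contained in $(4s/b,1)$, we find that $\mathfrak{d}(s,b)=1$.

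It remains to prove the lower bound when $b/4\le s<b/2$. Let $I=[a_0,b]$, with $2s<a_0<b$, and let $\varepsilon>0$ be small. We take $X=B=[0,2\pi)$. To each pair $(R,p)\in\mathbb{N}\times(\mathbb{Q}\cap I)$ we assign a block $\{k+1,\dots,k+R\}$ of consecutive integers, with different pairs receiving disjoint blocks. We define $D$ by
$$
De^{i(k+\ell)x}=r_\ell\,e^{i(k+\ell)x},\qquad r_\ell=\big(R^\varepsilon(R+\ell)\big)^{1/p},\qquad\ell=1,\dots,R,
$$
setting it equal to zero on any unused exponentials. The function
$$
g(x)=\frac1R\sum_{\ell=1}^Re^{i(k+\ell)x}
$$
then satisfies $\|g\|^2_{H^s_D}\lesssim R^{-1+2s(1+\varepsilon)/a_0}$.

Given $x\in X$, we choose $t=(2\pi-x)R^{-\varepsilon}$. Then $(k+\ell)x+tr_\ell^p$ is independent of $\ell$ modulo $2\pi$. Moreover, when $|a-p|\le2R^{-1-\varepsilon}$,
$$
t\,|r_\ell^a-r_\ell^p|\le4\pi R\,|r_\ell^{a-p}-1|\lesssim R^{-\varepsilon}\log R,
$$
so that $|U_a(t)g(x)|\ge1/2$ for large $R$. For small $\delta$, we take $R=\lfloor\delta^{-1/(1+\varepsilon)}\rfloor$ and let $p$ be within $\delta$ of a given point of $I$. This verifies the hypotheses of Lemma~\ref{sum} with
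$$
\gamma=\frac1{1+\varepsilon}-\frac{2s}{a_0}.
$$
Letting $\varepsilon\to0$ and $a_0\to b$, we obtain $\mathfrak{d}(s,b)\ge1-2s/b$. \hfill$\Box$

\section{Proof of Theorem~\ref{main}}\label{secmain}

From now on $D=\sqrt{-\Delta}$ on $\Rn$. If $s<1/4$, then $\E(f)$ can contain a set of positive measure by Theorem~\ref{examples}(i). The bound $\mathfrak{d}_n(s)\ge2-6s$ follows from Theorem~\ref{examples}(ii), by letting $a_0\to1$. For $1/4\le s\le1/2$, Theorem~\ref{abstract} with $b=1$ gives
$$
\dim_H\big(\E(f)\cap(0,1]\big)\le1-2s.
$$
It remains to treat the orders $a>1$, for which we will use the fact that waves leave a ball in bounded time.

\begin{theorem}\label{maximal}
Let $I\subset(1,\infty)$ be a compact interval and let $B\subset\Rn$ be a ball. Let $\mu$ be an $\alpha$-dimensional measure on $I$, with $\alpha\neq1/2$, and set $s_0=\max\{\frac14,\frac{1-\alpha}2\}$. Then, for all $N_0\ge2$,
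$$
\int_I\int_B\sup_{0\le t\le1}\Big(\sum_{N\ge N_0}|U_a(t)f_N(x)|\Big)^2dx\,d\mu(a)\lesssim\sum_{N\ge N_0}N^{2s_0}\|f_N\|_2^2.
$$
\end{theorem}

\begin{proof}
Note that $2s_0=1-\beta$. After scaling, the trace inequality of Agmon and H\"ormander \cite[Theorem 7.1.26]{H} states that
$$
\int_B\Big|\int_{\mathbb{S}^{n-1}}G(\omega)e^{irx\cdot\omega}d\sigma(\omega)\Big|^2dx\lesssim r^{1-n}\|G\|^2_{L^2(\mathbb{S}^{n-1})},\qquad r\ge1.
$$
Writing $e^{i\lambda D}f_N$ in polar coordinates and applying Plancherel's identity in $\lambda$, we deduce the local energy estimate
$$
\int_\R\|h_N(\cdot,\lambda)\|^2_{L^2(B)}\,d\lambda=N\int_\R\|e^{i\lambda D}f_N\|_{L^2(B)}^2\,d\lambda\lesssim N\|f_N\|_2^2.
$$
Combining this with unitarity, Proposition~\ref{local} yields
$$
\|M_{N,T}\|^2_{L^2(B\times I)}\lesssim T^{-\beta}\min\{T,N\}\|f_N\|_2^2.
$$
As $\beta\le1/2$, it follows that
\begin{equation}\label{decay}
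\|M_{N,2^jN}\|^2_{L^2(B\times I)}\lesssim2^{-\beta|j|}N^{2s_0}\|f_N\|_2^2
\end{equation}
whenever $j\in\Z$ and $2^jN\ge1$.

In order to sum in $N$ without loss, we fix $a\in I$ and $t\in[0,1]$. If $tN^a\le1$, then $|U_a(t)f_N|\le M_{N,0}$. Otherwise $|U_a(t)f_N|\le M_{N,2^jN}$, where $j$ is determined by
$$
2^j\le tN^{a-1}<2^{j+1}.
$$
Since $a-1$ is bounded below on $I$, each $j$ arises from only $O(1)$ dyadic values of $N$. Therefore
$$
\mathcal{R}_{N_0}\lesssim\sum_{N\ge N_0}M_{N,0}+\sum_{j\in\Z}\Big(\sum_{N\ge\max\{N_0,2^{-j}\}}M_{N,2^jN}^2\Big)^{1/2}.
$$
We now take $L^2(B\times I)$-norms. The first sum is controlled by Proposition~\ref{local} and the Cauchy--Schwarz inequality, as $s_0>0$. For the second we apply \eqref{decay} and sum the geometric series in $j$.
\end{proof}

Finally, let $f\in H^s(\Rn)$ with $1/4\le s\le1/2$, and take $1-2s<\alpha\le1$ with $\alpha\neq1/2$. Then $s_0\le s$, so the right-hand side in Theorem~\ref{maximal} tends to zero as $N_0\to\infty$. By Lemma~\ref{frostman}, $\dim_H(\E(f)\cap I)\le\alpha$ for every compact interval $I\subset(1,\infty)$. Exhausting $(1,\infty)$ by such intervals and letting $\alpha$ decrease to $1-2s$, we obtain $\mathfrak{d}_n(s)\le1-2s$. In particular $\E(f)$ is null for every $f\in H^{1/4}(\Rn)$, and the proof is complete. \hfill$\Box$

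\medskip

For $1/4<s<1/2$ there is a gap between the two bounds of Theorem~\ref{main}, which we have not been able to close. The circle example of Section~\ref{secabs} shows that a better upper bound would have to use more about the Laplacian than self-adjointness.

\begin{thebibliography}{99}

\bibitem{BBCR} J. A. Barcel\'o, J. Bennett, A. Carbery and K. M. Rogers, On the dimension of divergence sets of dispersive equations, \emph{Math. Ann.} \textbf{349} (2011), 599--622.

\bibitem{Be} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{32} (1946), 331--332.

\bibitem{B1} J. Bourgain, On the Schr\"odinger maximal function in higher dimension, \emph{Proc. Steklov Inst. Math.} \textbf{280} (2013), 46--60.

\bibitem{B2} J. Bourgain, A note on the Schr\"odinger maximal function, \emph{J. Anal. Math.} \textbf{130} (2016), 393--396.

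\bibitem{Carl} L. Carleson, Some analytic problems related to statistical mechanics, in \emph{Euclidean Harmonic Analysis}, Lecture Notes in Math. \textbf{779}, Springer, 1980, 5--45.

\bibitem{CFL} J. Chen, D. Fan and Z. Liu, Endpoint convergence for fractional Schr\"odinger means, arXiv:2612.28832.

\bibitem{CK} C.-H. Cho and H. Ko, A note on maximal estimates of generalized Schr\"odinger equation, arXiv:1809.03246.

\bibitem{Cow} M. Cowling, Pointwise behavior of solutions to Schr\"odinger equations, in \emph{Harmonic Analysis (Cortona, 1982)}, Lecture Notes in Math. \textbf{992}, Springer, 1983, 83--90.

\bibitem{DK} B. E. J. Dahlberg and C. E. Kenig, A note on the almost everywhere behavior of solutions to the Schr\"odinger equation, in \emph{Harmonic Analysis}, Lecture Notes in Math. \textbf{908}, Springer, 1982, 205--209.

\bibitem{DGL} X. Du, L. Guth and X. Li, A sharp Schr\"odinger maximal estimate in $\R^2$, \emph{Ann. of Math.} \textbf{186} (2017), 607--640.

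\bibitem{DZ} X. Du and R. Zhang, Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions, \emph{Ann. of Math.} \textbf{189} (2019), 837--861.

\bibitem{F} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{LR1} R. Luc\`a and K. M. Rogers, Average decay of the Fourier transform of measures with applications, \emph{J. Eur. Math. Soc.} \textbf{21} (2019), 465--506.

\bibitem{LR2} R. Luc\`a and K. M. Rogers, Coherence on fractals versus pointwise convergence for the Schr\"odinger equation, \emph{Comm. Math. Phys.} \textbf{351} (2017), 341--359.

\bibitem{M} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{O} OpenAI, Endpoint convergence for the planar Schr\"odinger equation, and Endpoint pointwise convergence for the Schr\"odinger equation in higher dimensions, preprints (2026), github.com/openai/math.

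\bibitem{RVV} K. M. Rogers, A. Vargas and L. Vega, Pointwise convergence of solutions to the nonelliptic Schr\"odinger equation, \emph{Indiana Univ. Math. J.} \textbf{55} (2006), 1893--1906.

\bibitem{Sj} P. Sj\"olin, Regularity of solutions to the Schr\"odinger equation, \emph{Duke Math. J.} \textbf{55} (1987), 699--715.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{V} L. Vega, Schr\"odinger equations: pointwise convergence to the initial data, \emph{Proc. Amer. Math. Soc.} \textbf{102} (1988), 874--878.

\bibitem{Wa1} B. G. Walther, Maximal estimates for oscillatory integrals with concave phase, in \emph{Harmonic Analysis and Operator Theory}, Contemp. Math. \textbf{189}, Amer. Math. Soc., 1995, 485--495.

\bibitem{Wa2} B. G. Walther, Some $L^p(L^\infty)$- and $L^2(L^2)$-estimates for oscillatory Fourier transforms, in \emph{Analysis of Divergence}, Birkh\"auser, 1999, 213--231.

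\bibitem{P} Almost everywhere convergence of fractional Schr\"odinger means in the plane, preprint, arXiv:2612.32799.

\end{thebibliography}

\end{document}
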